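\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sG}{\mathfrak s_G}

\begin{document}

\title{Almost No Isolated Abelian Quotient Singularity\\
Admits a Crepant Resolution in Dimensions $\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Reid asked for which finite groups $G\subset\SL(d,\C)$ the space $\C^d/G$
has a crepant resolution. For $d\leq3$ there always is one, whereas in higher
dimensions such resolutions are believed to be rare. We prove this for
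isolated abelian quotient singularities in every dimension $d\geq5$: among
those of order $r$, the resolvable ones form a proportion of at most
$r^{-(d-2)/600+o(1)}$. We also determine the least order of a resolvable
isolated abelian quotient singularity whose weights have given multiplicities
$m_1,\dots,m_n$. It is $(m_1+1)\cdots(m_n+1)-1$, and we classify the
singularities attaining it. For an arbitrary abelian $G$, a crepant resolution
can exist only if at most $2\log_2|G|$ different non-trivial characters occur
in $\C^d$. The proofs combine toric geometry with elementary number theory.
\end{abstract}

\section{Introduction}

\noindent The McKay correspondence compares a finite group
$G\subset\SL(d,\C)$ with a crepant resolution of $\C^d/G$. Such a resolution
exists for every $G$ if $d=2$, and also if $d=3$, by the work of Ito,
Markushevich and Roan. From dimension four on there are terminal Gorenstein
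quotient singularities \cite{MS}, and these have none. This leads to Reid's
\emph{Existence Problem} \cite[\S4.5]{IR}: which groups $G$ do admit a crepant
resolution?
\medskip

\noindent The known positive answers for abelian $G$ concern special families.
Dais, Henk and Ziegler \cite{DHZ1} resolved all abelian quotient singularities
which are complete intersections. Their theorem was extended to toric local
complete intersections in \cite{DHaZ}, while counterexamples to the conjectured
extension to non-abelian groups have recently been announced \cite{BC}. Among
cyclic groups, the $1$- and $2$-parameter series are treated in \cite{DH,DHH},
the geometric progression series in \cite{DHZ2}, and the singularities with a
crepant Fujiki--Oka resolution in \cite{SS}. In the negative direction there is
the Hilbert basis criterion \cite{DH}, \cite[Thm.~6.1]{DHZ2}, which is
necessary but not sufficient \cite{FZ}.
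\medskip

\noindent The introduction of \cite{DHZ2} expresses the view that crepant
resolutions are rare outside the complete intersections. We prove two precise
statements of this kind. The first concerns groups of large order. For given
$d$ and $r$ there are $r^{d-2}$ Gorenstein cyclic types
\begin{equation}\label{TYPE}
\tfrac1r(1,a_2,\dots,a_d),\qquad a_j\in\Z/r\Z,\qquad 1+a_2+\dots+a_d=0 .
\end{equation}
Every isolated Gorenstein abelian quotient singularity is of such a type, and
so is every Gorenstein quotient by a group of prime order.

\begin{theorem}\label{MAIN}
Let $d\geq5$ and $r\geq10^6$. The proportion of the types \eqref{TYPE} which
admit a crepant resolution is at most
\[
(d-1)\,r^{-(d-2)/600}.
\]
\end{theorem}

\begin{corollary}\label{ISOL}
Fix $d\geq5$, and let $r\to\infty$, with $r$ odd if $d$ is odd. Among the
isomorphism classes of $d$-dimensional isolated Gorenstein abelian quotient
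singularities of order $r$, those admitting a crepant resolution have
proportion at most $r^{-(d-2)/600+o(1)}$.
\end{corollary}

\noindent (If $d$ is odd and $r$ is even, there are no such singularities.)
The exponent grows linearly with $d$. In this sense resolvability costs a fixed
fraction of the $d-2$ free parameters, whatever the dimension.
\medskip

\noindent The second statement concerns groups whose order is small compared
with the variety of their weights.

\begin{theorem}\label{ORDER}
Let $d\geq3$, and let $G\subset\SL(d,\C)$ be abelian of order $r\geq2$. Let
$m_1,\dots,m_n$ be the multiplicities of the different non-trivial characters
of $G$ occurring in $\C^d$. Suppose that $\C^d/G$ has a crepant resolution.
\begin{enumerate}
\item[\rm(i)] We have $r^2\geq(m_1+1)\cdots(m_n+1)$. In particular,
$n\leq2\log_2r$.
\item[\rm(ii)] If the singularity is isolated, then
\[
r\ \geq\ (m_1+1)\cdots(m_n+1)-1 .
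\]
\item[\rm(iii)] Equality holds in {\rm(ii)} if and only if, for a suitable
numbering of the characters, the singularity is of the \emph{mixed radix type}
\begin{equation}\label{RADIX}
\frac1{b_1\cdots b_n-1}\,
\big(\underbrace{1,\dots,1}_{m_1},\underbrace{b_1,\dots,b_1}_{m_2},\ \dots,\
\underbrace{b_1\cdots b_{n-1},\dots,b_1\cdots b_{n-1}}_{m_n}\big),
\end{equation}
where $b_i=m_i+1$.
\end{enumerate}
Conversely, every singularity \eqref{RADIX} has a torus-equivariant projective
crepant resolution.
\end{theorem}

\noindent Thus (ii) is sharp for every choice of the multiplicities. For
pairwise different weights it says that $r\geq2^d-1$, and that the only
extremal singularity is the geometric progression
$\frac1{2^d-1}(1,2,4,\dots,2^{d-1})$ of \cite{DHZ2}.
\medskip

\noindent These results restrict the answer to the Existence Problem; they do
not solve it. Moreover, Theorem~\ref{MAIN} leaves dimension four open.
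\medskip

\noindent The paper is arranged as follows. In \S\ref{GLOSS} we fix the
notation, and in \S\ref{HILB} we derive the Hilbert basis criterion for
arbitrary crepant resolutions. In \S\ref{CF} we show that the continued
fraction of a typical weight singles out about $\log r$ group elements which
are forced to be junior. (Continued fractions have been applied to the
Existence Problem before, in \cite{DHH,SS}.) Section~\ref{COUNT} shows that
these conditions are sufficiently independent, and proves Theorem~\ref{MAIN}.
The inequalities of Theorem~\ref{ORDER} are proved in \S\ref{SUMS}, by a
Fourier argument modelled on the Terminal Lemma \cite{MS}, \cite[\S5]{Reid}.
The extremal singularities are the subject of \S\ref{EXT}.
\medskip

\noindent All varieties are defined over $\C$. A \emph{crepant resolution} of a
normal Gorenstein variety $X$ is a proper birational morphism $f:Y\to X$ from a
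smooth variety with $K_Y=f^*K_X$. It is not required to be projective or
torus-equivariant. We write $\{x\}\in[0,1)$ for the fractional part of $x$, and
$\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$.

\section{Toric vocabulary}\label{GLOSS}

\noindent For background see \cite{CLS} and \cite[\S\S2--4]{DHZ1}.
\medskip

\noindent\textsf{(a)} Let $G\subset\SL(d,\C)$ be finite and abelian, of order
$r$. In suitable coordinates $z_1,\dots,z_d$ its elements are
$g=\mathrm{diag}(\mathbf e(\chi_1(g)),\dots,\mathbf e(\chi_d(g)))$, with
characters $\chi_j:G\to\Q/\Z$. Put
\[
n_g:=(\{\chi_1(g)\},\dots,\{\chi_d(g)\})\in[0,1)^d,\qquad
N_G:=\Z^d+\sum_{g\in G}\Z\,n_g ,
\]
and let $M_G$ be the dual lattice. Then $\C^d/G$ is the affine toric variety of
the orthant $\sigma_0=\R^d_{\geq0}$ with respect to $N_G$.
\medskip

\noindent\textsf{(b)} The \emph{age} of a point of $N_G$ is the sum of its
coordinates. It is an integer. An element $g$, or its point $n_g$, is
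\emph{junior} if $n_g$ has age $1$. The lattice points of the \emph{junior
simplex} $\sG=\mathrm{conv}(e_1,\dots,e_d)$ are the unit vectors $e_j$ and the
junior points $n_g$. The \emph{support} of $g$ is the set of indices $j$ with
$\chi_j(g)\neq0$.
\medskip

\noindent\textsf{(c)} The singularity has \emph{type}
$\frac1r(a_1,\dots,a_d)$ if $G=\Z/r\Z$ and $\chi_j(k)=ka_j/r$. In that case
\[
n_k=(\{ka_1/r\},\dots,\{ka_d/r\}).
\]
An abelian quotient singularity as in \textsf{(a)} is isolated if and only if
it is of such a type with all \emph{weights} $a_j$ prime to $r$. Then all
coordinates of $n_k$ are at least $1/r$ for $k\neq0$. Two Gorenstein quotient
singularities are isomorphic if and only if their groups are conjugate
\cite{Prill}.
\medskip

\noindent\textsf{(d)} A lattice triangulation of $\sG$ is \emph{basic} if the
vertices of each maximal simplex form a basis of $N_G$. It is \emph{coherent}
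if it is the projection of the lower hull of a lifting of its vertices. A basic
coherent triangulation gives a torus-equivariant projective crepant resolution
of $\C^d/G$ \cite[\S4]{DHZ1}.

\section{On decompositions into junior points}\label{HILB}

\noindent The only consequence of resolvability that we use is the following
condition:
\begin{equation}\tag{H}
\text{for every $g\in G$, the point $n_g$ is a sum of junior points $n_h$.}
\end{equation}
The sum is taken in $\R^d$, and it is empty for the identity. For
torus-equivariant resolutions the next proposition is the Hilbert basis
criterion \cite{DH}, \cite[Thm.~6.1]{DHZ2}. We include a proof which does not
assume equivariance.

\begin{proposition}\label{CRIT}
If $\C^d/G$ has a crepant resolution, then {\rm(H)} holds.
\end{proposition}

\begin{proof}
Let $f:Y\to X=\C^d/G$ be a crepant resolution. The reduced toric boundary $B$
of $X$ is the divisor of the function $z_1\cdots z_d$, and the pair $(X,B)$ is
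log canonical \cite[\S11.4]{CLS}. Since $K_Y+f^*B=f^*(K_X+B)$, the coefficients
of $f^*B$ are at most $1$. Hence $f^*B=D_1+\dots+D_s$ with distinct prime
divisors $D_i$. Define $v_i\in N_G\cap\sigma_0$ by
\[
\langle m,v_i\rangle=\mathrm{ord}_{D_i}(z^m)\qquad(m\in M_G).
\]
Taking $m=(1,\dots,1)$ shows that $v_i\in\sG$.

Now let $g$ be different from the identity, and let $\nu$ be the monomial
valuation of $\C(X)$ with $\nu(z^m)=\langle m,n_g\rangle$. It has integer
values and is non-negative on $\mathcal O(X)$. As $f$ is proper, $\nu$ has a
centre $y\in Y$. As $Y$ is smooth, each $D_i$ has a local equation
$u_i\in\mathcal O_{Y,y}$. The monomials $z^m$ are invertible off
$\bigcup D_i$, so $z^m$ equals $\prod_iu_i^{\langle m,v_i\rangle}$ up to a unit
of $\mathcal O_{Y,y}$. Applying $\nu$ gives
\[
n_g=\sum_{i=1}^s\nu(u_i)\,v_i,\qquad \nu(u_i)\in\Z_{\geq0}.
\]
No unit vector occurs in this sum with a positive coefficient, because all
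coordinates of $n_g$ are less than $1$.
\end{proof}

\section{From continued fractions to junior elements}\label{CF}

\begin{definition}
An integer $k\geq1$ is a \emph{record} of $\alpha\in[0,1)$ if
$\{k\alpha\}<\{k'\alpha\}$ for all integers $k'$ with $1\leq k'<k$.
\end{definition}

\noindent In this section and the next, residues modulo $r$ are identified with
the integers $0,\dots,r-1$.

\begin{lemma}[Records are junior]\label{RECORD}
Suppose that the type \eqref{TYPE} satisfies {\rm(H)}. If $k<r$ is a record of
$a_j/r$ for some $j$, then $n_k$ is junior. In particular,
\[
\{ka_l/r\}+\{ka_{l'}/r\}\leq1\qquad\text{for all } l\neq l'.
\]
\end{lemma}

\begin{proof}
Write $n_k=n_{k_1}+\dots+n_{k_s}$ with junior summands and $1\leq k_i<r$. The
first coordinate gives $k=k_1+\dots+k_s$, and the $j$-th gives
$\{k_1a_j/r\}\leq\{ka_j/r\}$. Since $k$ is a record, $k_1<k$ is impossible.
Hence $s=1$.
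\end{proof}

\noindent The point of the lemma is that the records depend on one weight only,
but restrict all the others.

\begin{example}
The group of type $\frac1{41}(1,3,5,7,25)$ is generated by a junior element.
But $14$ is a record of $3/41$, and $n_{14}=\frac1{41}(14,1,29,16,22)$ has age
$2$. So there is no crepant resolution.
\end{example}

\noindent Let $a/r=[0;c_1,\dots,c_\ell]$ be the regular continued fraction
expansion, with convergents $p_i/q_i$ for $0\leq i\leq\ell$. (If $a=0$, then
$\ell=0$.) Thus $q_{-1}=0$, $q_0=1$ and $q_i=c_iq_{i-1}+q_{i-2}$. We need four
standard facts \cite{Kh}.
\begin{enumerate}
\item[(i)] $q_i\geq c_1\cdots c_i$.
\item[(ii)] $q_{i+8}\geq34\,q_i$, by comparison with the Fibonacci numbers.
\item[(iii)] $|a/r-p_i/q_i|\leq1/(q_iq_{i+1})$ for $i<\ell$.
\item[(iv)] If $i<\ell$ is even, then $q_i$ is a record of $a/r$.
\end{enumerate}
Fact (iv) is trivial for $i=0$. For even $i\geq2$ we have
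$\{q_ia/r\}=q_ia/r-p_i$. By the best approximation property, this number is
smaller than the distance from $ka/r$ to $\Z$ whenever $1\leq k<q_i$.

\begin{definition}
Put $\mu:=\lfloor\frac18\log_3r\rfloor$, and let $i(a)$ be the largest index
$i\leq\ell$ with $q_i\leq\sqrt r$. The residue $a$ is \emph{exceptional} if
$i(a)\leq\mu$, and \emph{ordinary} otherwise.
\end{definition}

\begin{lemma}\label{EXC}
At most $\frac92\,r^{7/8}$ residues modulo $r$ are exceptional.
\end{lemma}

\begin{proof}
Fix $i\leq\mu$ and $c_1,\dots,c_i$ with $q_i\leq\sqrt r$. Suppose that $a/r$
has these initial partial quotients and that $i(a)=i$. Then either
$a/r=p_i/q_i$ or $q_{i+1}>\sqrt r$. In both cases
$|a-rp_i/q_i|<\sqrt r/q_i$. So the number of such $a$ is at most
\[
\frac{2\sqrt r}{q_i}+1\ \leq\ 3\Big(\frac{\sqrt r}{q_i}\Big)^{3/2}
\ \leq\ 3\,r^{3/4}(c_1\cdots c_i)^{-3/2}.
\]
Since $\sum_{c\geq1}c^{-3/2}<3$, summation over $i$ and $c_1,\dots,c_i$ gives
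at most
\[
3\,r^{3/4}\sum_{i=0}^{\mu}3^i\ \leq\ \tfrac92\,r^{3/4}\,3^\mu\ \leq\
\tfrac92\,r^{7/8}. \qedhere
\]
\end{proof}

\begin{lemma}\label{ORD}
If $a$ is ordinary, then $a/r$ has records $k_1<\dots<k_t\leq\sqrt r$ with
\[
k_{s+1}\geq34\,k_s\quad(1\leq s<t)\qquad\text{and}\qquad
t\geq\tfrac1{64}\log_3r .
\]
\end{lemma}

\begin{proof}
We have $\mu<\ell$ and $q_\mu\leq\sqrt r$. Put $t=\lfloor\mu/8\rfloor+1$ and
$k_s=q_{8(s-1)}$. Then $t\geq(\mu+1)/8\geq\frac1{64}\log_3r$, and the remaining
assertions follow from (ii) and (iv).
\end{proof}

\section{Final step: Counting the resolvable types}\label{COUNT}

\noindent Each inequality of Lemma~\ref{RECORD} excludes about half of the
pairs of weights. We show that these losses accumulate when the records grow
geometrically.

\begin{lemma}\label{GRID}
Let $1\leq k_1<\dots<k_t<k_{t+1}=r$ be integers with $k_{s+1}\geq34\,k_s$ for
$1\leq s\leq t$. Then at most $(5/8)^t\,r^2$ pairs $(b,b')\in(\Z/r\Z)^2$
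satisfy
\[
\{k_sb/r\}+\{k_sb'/r\}\leq1\qquad\text{for } 1\leq s\leq t .
\]
\end{lemma}

\begin{proof}
Let $Z\subset[0,1)^2$ be the set of the points $(b/r,b'/r)$ in question.
Partition $[0,1)^2$ into $k_s^2$ half-open squares of side $1/k_s$, called the
squares of level $s$. Let $A_s$ be the number of them which meet $Z$. Then
$A_1\leq k_1^2$ and $A_{t+1}=|Z|$.

Take a square of level $s\leq t$ and put $\rho=k_{s+1}/k_s$. Move its lower
left corner to the origin and rescale by $k_{s+1}$. By the $s$-th inequality,
the points of $Z$ in this square lie in the triangle
\[
x\geq0,\qquad y\geq0,\qquad x+y\leq\rho .
\]
The squares of level $s+1$ have become disjoint unit squares. Those meeting the
triangle are contained in the larger triangle $x\geq-1$, $y\geq-1$,
$x+y\leq\rho+2$. Since $\rho\geq34$, the area of the latter is
\[
\tfrac12(\rho+4)^2\ \leq\ \tfrac12\big(\tfrac{38}{34}\big)^2\rho^2\ \leq\
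\tfrac58\,\rho^2 .
\]
Therefore $A_{s+1}/k_{s+1}^2\leq\frac58\,A_s/k_s^2$, and the lemma follows by
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
By Proposition~\ref{CRIT} it suffices to count the types satisfying (H). They
are parametrized by the $d-2$ free weights $a_2,\dots,a_{d-1}$.
\smallskip

\noindent$\bullet$ \emph{First case: all free weights are exceptional.} By
Lemma~\ref{EXC}, these types have proportion at most
$(\frac92r^{-1/8})^{d-2}$. For $r\geq10^6$ we have
$r^{1/8-1/600}\geq10^{0.74}>\frac92$, so this is at most $r^{-(d-2)/600}$.
\smallskip

\noindent$\bullet$ \emph{Second case: some free weight $a_j$ is ordinary.} Fix
$j$ and $a_j$, and take the records $k_1,\dots,k_t$ of Lemma~\ref{ORD}. We have
$34\,k_t\leq34\sqrt r\leq r$. From the other $d-3$ free weights form
$\lfloor(d-3)/2\rfloor$ disjoint pairs. By Lemmas~\ref{RECORD} and~\ref{GRID},
condition (H) confines each pair to a subset of $(\Z/r\Z)^2$ which depends only
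on $a_j$ and has density at most
\[
(5/8)^t\ \leq\ r^{-\log(8/5)/(64\log3)}\ \leq\ r^{-1/150}.
\]
Since $d\geq5$, we have $\lfloor(d-3)/2\rfloor\geq(d-2)/4$. Hence the types
which satisfy (H) and have $a_j$ ordinary form a proportion of at most
$r^{-(d-2)/600}$.
\smallskip

\noindent Adding the first case to the $d-2$ choices of $j$ in the second gives
the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ISOL}]
For a prime $p$, the number of $d$-tuples of non-zero residues modulo $p$ with
sum zero is $\big((p-1)^d+(-1)^d(p-1)\big)/p$. By the Chinese Remainder
Theorem, the isolated types therefore have proportion
\[
\prod_{p\mid r}\frac{(p-1)^{d-1}+(-1)^d}{p^{d-1}}
\]
among the types \eqref{TYPE}. Each factor is at least $2^{-d}$, unless $p=2$
and $d$ is odd, which we have excluded. The number of prime divisors of $r$ is
$o(\log r)$, so the product is $r^{-o(1)}$. By \S\ref{GLOSS}\,\textsf{(c)},
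each isomorphism class is represented by at least one and at most $d!$ types
\eqref{TYPE}. Now apply Theorem~\ref{MAIN}.
\end{proof}

\section{On the order of the acting group}\label{SUMS}

\noindent Now $G$ is again an arbitrary finite abelian subgroup of $\SL(d,\C)$.
We show that (H) forces sums of different collections of characters to be
different. The arithmetic input is Okada's extension of a theorem of Chowla.

\begin{theorem}[\cite{Ok}]\label{COT}
For every integer $q>2$, the numbers $\cot(\pi t/q)$ with $1\leq t<q/2$ and
$\gcd(t,q)=1$ are linearly independent over $\Q$.
\end{theorem}

\begin{lemma}[Separation Lemma]\label{SEP}
Assume {\rm(H)}. Let $S,S'\subset\{1,\dots,d\}$ be sets of indices with
non-trivial characters, neither of which contains the support of a junior
element. If
\[
\sum_{j\in S}\chi_j=\sum_{j\in S'}\chi_j ,
\]
then every character occurs equally often in $(\chi_j)_{j\in S}$ and in
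$(\chi_j)_{j\in S'}$.
\end{lemma}

\begin{proof}
The linear form $\varphi(x)=\sum_{j\in S}x_j-\sum_{j\in S'}x_j$ takes integer
values on $N_G$. At a junior point both of its sums lie in $[0,1)$, by the
assumption on supports. So $\varphi$ vanishes at all junior points, and by (H)
at all points $n_g$. Let $c_\chi$ be the multiplicity of $\chi$ in $S$ minus
its multiplicity in $S'$. We have shown that
\begin{equation}\label{REL}
\sum_\chi c_\chi\,\{\chi(g)\}=0\qquad\text{for all } g\in G .
\end{equation}
If $\chi$ has order $q$, then finite Fourier expansion on $\frac1q\Z/\Z$ gives
\[
\{\chi(g)\}=\frac{q-1}{2q}+\frac1{2q}\sum_{t=1}^{q-1}
\Big(-1+\sqrt{-1}\,\cot\frac{\pi t}q\Big)\,\mathbf e\big(t\chi(g)\big).
\]

Suppose that not all $c_\chi$ vanish. Choose $\psi$ of maximal order $q\geq2$
subject to $c_\psi\neq0$. If $c_\chi\neq0$ and $\psi$ is a multiple of $\chi$,
then $\chi$ and $\psi$ generate the same group. Thus $\chi=t^{-1}\psi$ for a
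unit $t$ modulo $q$. Taking the coefficient of $\mathbf e(\psi(g))$ in
\eqref{REL}, we obtain
\[
\sum_{t\in(\Z/q\Z)^\times}c_{t^{-1}\psi}
\Big(-1+\sqrt{-1}\,\cot\frac{\pi t}q\Big)=0 .
\]
For $q=2$ this says $c_\psi=0$, which is false. For $q>2$ the imaginary part
reads
\[
\sum_{\substack{1\leq t<q/2\\ \gcd(t,q)=1}}
\big(c_{t^{-1}\psi}-c_{-t^{-1}\psi}\big)\cot\frac{\pi t}q=0 ,
\]
and Theorem~\ref{COT} gives $c_{-\psi}=c_\psi\neq0$. So one of the two sets,
say $S$, contains indices $j\neq j'$ with $\chi_j=\psi$ and $\chi_{j'}=-\psi$.

By (H) the junior elements generate $G$. Hence some junior $g$ has
$\psi(g)\neq0$. The coordinates $j$ and $j'$ of $n_g$ then add up to $1$, so
all its other coordinates vanish. Thus the support of $g$ lies in $S$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ORDER}\,{\rm(i)}]
Condition (H) holds by Proposition~\ref{CRIT}. The $\chi_j$ generate the
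character group of $G$. Let $U$ be a minimal set of indices whose characters
still generate it. These characters are non-trivial and pairwise different, and
$2^{|U|}\leq r$. The support of every element other than the identity meets
$U$.

Hence Lemma~\ref{SEP} applies to any two sets of indices outside $U$ with
non-trivial characters. Let $m_i'$ be the multiplicity of the $i$-th character
outside $U$. We obtain $\prod_i(m_i'+1)$ different characters as sums, so
$\prod_i(m_i'+1)\leq r$. Now $m_i'=m_i-1$ for exactly $|U|$ values of $i$, and
$m_i'=m_i$ for the others. Therefore
\[
\prod_{i=1}^n(m_i+1)\ \leq\ 2^{|U|}\prod_{i=1}^n(m_i'+1)\ \leq\ r^2. \qedhere
\]
\end{proof}

\begin{proposition}\label{DIST}
Consider an isolated singularity of order $r$ satisfying {\rm(H)}. Let
$w_1,\dots,w_n$ be its different weights and $m_1,\dots,m_n$ their
multiplicities. Then the sums
\[
c_1w_1+\dots+c_nw_n\in\Z/r\Z,\qquad 0\leq c_i\leq m_i,
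\]
are pairwise different, except that $(0,\dots,0)$ and $(m_1,\dots,m_n)$ both
give $0$.
\end{proposition}

\begin{proof}
Every junior element has support $\{1,\dots,d\}$. So Lemma~\ref{SEP} applies to
any two proper subsets, and the sums with $(c_i)\neq(m_i)$ are pairwise
different. The remaining sum vanishes because $G\subset\SL(d,\C)$.
\end{proof}

\noindent Counting these sums gives $r\geq\prod_i(m_i+1)-1$. This proves
Theorem~\ref{ORDER}\,(ii).

\section{The extremal singularities}\label{EXT}

\noindent Throughout this section $d\geq3$, $b_i=m_i+1$ and
$r=b_1\cdots b_n-1$. Note that $r\geq d$. We write $J_i$ for the set of the
$m_i$ indices of weight $w_i$. We shall use Franz's Independence Lemma.

\begin{theorem}[\cite{Fr}]\label{FRANZ}
Let $c_a$, $a\in(\Z/r\Z)^\times$, be integers with $c_a=c_{-a}$ and
$\sum_ac_a=0$. If $\prod_a(\zeta^a-1)^{c_a}=1$ for every $r$-th root of unity
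$\zeta\neq1$, then all $c_a$ vanish.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ORDER}\,{\rm(iii)}]
The type \eqref{RADIX} clearly gives equality. Conversely, assume equality. For
$n=1$ the type is $\frac1d(1,\dots,1)$, so let $n\geq2$. Then
$b_i\leq(r+1)/2<r$.

The sums of Proposition~\ref{DIST} represent $0$ twice and every other residue
once. For an $r$-th root of unity $\zeta\neq1$ it follows that
\[
\prod_{i=1}^n\frac{\zeta^{b_iw_i}-1}{\zeta^{w_i}-1}
=\prod_{i=1}^n\big(1+\zeta^{w_i}+\dots+\zeta^{m_iw_i}\big)
=1+\sum_{k=0}^{r-1}\zeta^k=1 .
\]
Each $b_i$ divides $r+1$, so $b_iw_i$ is a unit. Multiply the identity by its
complex conjugate and apply Theorem~\ref{FRANZ}. We obtain a permutation $\pi$
of $\{1,\dots,n\}$ with $b_iw_i=\pm w_{\pi(i)}$ for all $i$.

Suppose that $b_iw_i=-w_j$ for some $i$ and $j$. Take $k$ with $kw_i=1$. The
coordinates of $n_k$ equal $1/r$ on $J_i$ and $1-b_i/r$ on $J_j$. Every junior
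point has all coordinates at least $1/r$, so (H) shows that $n_k$ is itself
junior. There are two cases.
\smallskip

\noindent$\bullet$ If $j=i$, then $r-1=b_i\leq(r+1)/2$, so $r=3$. This forces
$n=2$, $b_1=b_2=2$ and $d=2$, which is excluded.
\smallskip

\noindent$\bullet$ If $j\neq i$, then the coordinates in $J_i$ and one
coordinate in $J_j$ add up to $1-1/r$. So there is exactly one further
coordinate, and it equals $1/r$. But then its weight is $w_i$, although its
index is not in $J_i$.
\smallskip

\noindent Hence $b_iw_i=w_{\pi(i)}$ for all $i$. For a cycle $Z$ of $\pi$ we
get
\[
\sum_{i\in Z}m_iw_i=\sum_{i\in Z}(w_{\pi(i)}-w_i)=0 ,
\]
so $Z=\{1,\dots,n\}$ by Proposition~\ref{DIST}. Number the weights along this
cycle, and choose the generator of $G$ so that $w_1=1$. The result is
\eqref{RADIX}.
\end{proof}

\noindent By \S\ref{GLOSS}\,\textsf{(d)}, the next proposition gives the last
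assertion of Theorem~\ref{ORDER}. The case $n=1$ is classical, and the case
$m_1=\dots=m_n=1$ is contained in \cite{DHZ2}.

\begin{proposition}
The singularity \eqref{RADIX} is isolated and Gorenstein, and its junior
simplex has a basic coherent triangulation.
\end{proposition}

\begin{proof}
The weights $w_i=b_1\cdots b_{i-1}$ divide $r+1$, so they are prime to $r$. The
sum $\sum_i(b_i-1)w_i$ telescopes to $r$. This proves the first assertion.

Read the indices $i$ modulo $n$, so that $b_iw_i\equiv w_{i+1}$ modulo $r$ for
all $i$. Let $v_i$ be the point $n_k$ with $kw_{i+1}\equiv1$. Its coordinates
on $J_{i+1},J_{i+2},\dots,J_{i+n}=J_i$ are, respectively,
\[
\frac1r,\qquad\frac{b_{i+1}}r,\qquad\frac{b_{i+1}b_{i+2}}r,\qquad\dots,\qquad
\frac{r+1}{b_i\,r}.
\]
The same telescoping sum shows that $v_i$ is junior. The points $v_1,\dots,v_n$
are pairwise different, and $v_n=n_1$. Comparing coordinates, we find
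\begin{equation}\label{CIRC}
b_i\,v_i=v_{i-1}+\sum_{j\in J_i}e_j\qquad(1\leq i\leq n),
\end{equation}
and the sum of these relations is
\begin{equation}\label{TOTAL}
\sum_{i=1}^nm_i\,v_i=\sum_{j=1}^de_j .
\end{equation}
The set $A=\{e_1,\dots,e_d,v_1,\dots,v_n\}$ generates $N_G$. It is the disjoint
union of the sets $C_i=\{v_{i-1}\}\cup\{e_j\mid j\in J_i\}$.

Lift the $e_j$ to height $1$ and the $v_i$ to height $0$, and consider the
coherent subdivision of $\sG$ given by the lower hull. For each maximal cell
there is a linear form $\lambda$ with $\lambda(e_j)\leq1$ and
$\lambda(v_i)\leq0$ for all $j$ and $i$, such that the cell is the convex hull
of the set $F\subset A$ where equality holds.

The set $F$ contains no $C_i$, since otherwise \eqref{CIRC} would give
$b_i\lambda(v_i)=m_i>0$. In the same way \eqref{TOTAL} shows that $F$ does not
contain all unit vectors. So we can choose $x_i\in C_i\smallsetminus F$ for
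every $i$, in such a way that some $x_{i_0}$ is a unit vector. Let $\Lambda$ be
the group generated by the $d$ points of
$A'=A\smallsetminus\{x_1,\dots,x_n\}$.

We have $v_{i_0-1}\in A'\subset\Lambda$. Whenever $v_i\in\Lambda$, relation
\eqref{CIRC} shows that $x_i\in\Lambda$. Hence $C_i\subset\Lambda$, and in
particular $v_{i-1}\in\Lambda$. Going once around the cycle we obtain
$A\subset\Lambda$. Thus $A'$ is a basis of $N_G$. Since $F\subset A'$ and the
cell is maximal, $F=A'$. So every maximal cell is a basic simplex.
\end{proof}

\section{Comments and open problems}

\noindent(i) The proofs of Theorem~\ref{MAIN} and of
Theorem~\ref{ORDER}\,(i)--(iii) use only condition (H), which says that $\sG$
has the integer decomposition property. These statements therefore remain true
with that property in place of resolvability. In particular, at the least
possible order the Hilbert basis criterion is also sufficient for isolated
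singularities.
\medskip

\noindent(ii) What happens for $d=4$? Our count needs three free weights: one
to supply the records and two to be tested. For $d=4$ there are only two free
weights. Do the resolvable isolated singularities have positive density in this
dimension? The type $\frac1{39}(1,5,8,25)$ satisfies (H) and has no
torus-equivariant crepant resolution \cite{FZ}, so an affirmative answer would
need more than (H).
\medskip

\noindent(iii) The constant $1/600$ has not been optimized. Let $\theta_d$ be
the infimum of all $\theta$ such that $O_d(r^\theta)$ of the types \eqref{TYPE}
are resolvable. We have shown that $\theta_d\leq\frac{599}{600}(d-2)$ for
$d\geq5$. Is $\theta_d=o(d)$? Is it even bounded?
\medskip

\noindent(iv) For products of copies of $\C^3/(\Z/2\Z)^2$ the number of
different characters is $\frac32\log_2r$. So the factor $2$ in
$n\leq2\log_2r$ cannot be lowered below $\frac32$. What is the best factor?

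\begin{thebibliography}{99}

\bibitem{BC} D.~Burek, S.~Cynk: \emph{Counterexamples to the
Dais--Henk--Ziegler conjecture}, arXiv:2612.44143.

\bibitem{CLS} D.~A.~Cox, J.~B.~Little, H.~K.~Schenck: \emph{Toric Varieties},
Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{DHaZ} D.~I.~Dais, C.~Haase, G.~M.~Ziegler: \emph{All toric local
complete intersection singularities admit projective crepant resolutions},
Tohoku Math. J. 53 (2001), 95--107.

\bibitem{DHH} D.~I.~Dais, U.-U.~Haus, M.~Henk: \emph{On crepant resolutions of
2-parameter series of Gorenstein cyclic quotient singularities}, Results Math.
33 (1998), 208--265.

\bibitem{DH} D.~I.~Dais, M.~Henk: \emph{On a series of Gorenstein cyclic
quotient singularities admitting a unique projective crepant resolution},
arXiv:math/9803094.

\bibitem{DHZ1} D.~I.~Dais, M.~Henk, G.~M.~Ziegler: \emph{All abelian quotient
c.i.-singularities admit projective crepant resolutions in all dimensions},
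Adv. Math. 139 (1998), 194--239.

\bibitem{DHZ2} D.~I.~Dais, M.~Henk, G.~M.~Ziegler: \emph{On the existence of
crepant resolutions of Gorenstein abelian quotient singularities in dimensions
$\geq4$}, Contemp. Math. 423 (2006), 125--193.

\bibitem{FZ} R.~T.~Firla, G.~M.~Ziegler: \emph{Hilbert bases, unimodular
triangulations, and binary covers of rational polyhedral cones}, Discrete
Comput. Geom. 21 (1999), 205--216.

\bibitem{Fr} W.~Franz: \emph{\"Uber die Torsion einer \"Uberdeckung}, J. Reine
Angew. Math. 173 (1935), 245--254.

\bibitem{IR} Y.~Ito, M.~Reid: \emph{The McKay correspondence for finite
subgroups of $\SL(3,\C)$}, in: Higher-dimensional complex varieties (Trento,
1994), de Gruyter, 1996, 221--240.

\bibitem{Kh} A.~Ya.~Khinchin: \emph{Continued Fractions}, University of Chicago
Press, 1964.

\bibitem{MS} D.~R.~Morrison, G.~Stevens: \emph{Terminal quotient singularities
in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984), 15--20.

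\bibitem{Ok} T.~Okada: \emph{On an extension of a theorem of S.~Chowla}, Acta
Arith. 38 (1981), 341--345.

\bibitem{Prill} D.~Prill: \emph{Local classification of quotients of complex
manifolds by discontinuous groups}, Duke Math. J. 34 (1967), 375--386.

\bibitem{Reid} M.~Reid: \emph{Young person's guide to canonical singularities},
Proc. Sympos. Pure Math. 46, Part 1 (1987), 345--414.

\bibitem{SS} K.~Sato, Y.~Sato: \emph{Crepant property of Fujiki--Oka
resolutions for Gorenstein abelian quotient singularities}, arXiv:2004.03522.

\end{thebibliography}

\end{document}
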